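\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Xset}{\mathsf{X}}
\newcommand{\Yset}{\mathsf{Y}}
\newcommand{\Bset}{\mathsf{B}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rme}{\mathrm{e}}

\title{Recursive computation of the whole likelihood surface\\ for Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log-likelihood of $n$ observations under a Hidden Markov Model (HMM) with $k$ states is studied as a function of all the parameters, including those for which the filter forgets its initial distribution very slowly. With high probability, this function is uniformly within $n^{-a}$ of a rational function whose degree is a power of $\log n$. The observations may come from any stationary, geometrically mixing process, or from any finite-state HMM, with no condition on its parameters. A deterministic algorithm computes the approximation in one pass, with polylogarithmic memory and time per observation. Hence, for fixed $k$, the global maximum of the likelihood is computed recursively in total time $n(\log n)^{O(1)}$, even when the model is misspecified or overfitted. Moreover, the family of all $k$-state HMM on a finite alphabet has an asymptotically sufficient statistic of $(\log n)^{O(1)}$ bits. For arbitrary observation sequences, a polynomial amount of memory is shown to be necessary.
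\end{abstract}

\section{Definition and notations}

A Hidden Markov Model (HMM) with $k$ states consists of a Markov chain $\{X_t\}_{t\ge0}$ on $\Xset=\{1,\dots,k\}$, with initial distribution $\nu$ and transition matrix $Q$, and of observations $\{Y_t\}_{t\geq 0}$ in a measurable space $\Yset$. Given the chain, the observations are independent and $Y_t$ has density $g(X_t,\cdot)$. We fix a statistic $T:\Yset\to\rset^d$ and write
\[
Q(x,x')=\exp(\theta_{xx'})\,,\qquad g(x,y)=\exp\langle\eta_x,T(y)\rangle\,.
\]
This covers finite alphabets ($T$ is the vector of indicators of the letters), Gaussian emissions ($T(y)=(1,y,y^2)$) and Poisson emissions ($T(y)=(1,y)$). The parameter is $\theta=(\theta_{xx'},\eta_x)_{x,x'}\in\rset^D$, where $D=k^2+kd$. Unless stated otherwise, $Q$ and $g$ are not required to be normalised. For a word $y_{0:n-1}=(y_0,\dots,y_{n-1})$ and $0\le s<t\le n$, put
\[
A_t^\theta(x,x')=g(x,y_t)\,Q(x,x')\,,\qquad Z^\theta_{s,t}=A^\theta_sA^\theta_{s+1}\cdots A^\theta_{t-1}\,.
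\]
The likelihood of $y_{0:t-1}$ and the predictive filter at time $t$ are
\begin{equation}\label{eq:lik}
p_{\nu,\theta}(y_{0:t-1})=\nu Z^\theta_{0,t}\one\,,\qquad
\phi_{\nu,\theta,t}=\frac{\nu Z^\theta_{0,t}}{\nu Z^\theta_{0,t}\one}\,.
\end{equation}

The filter evaluates \eqref{eq:lik} recursively, for one value of $\theta$. Since $\theta$ is unknown, inference needs \eqref{eq:lik} for all $\theta$ at once, and at almost all of these values the model is wrong. A basic question is whether this infinite family of misspecified filters can be summarised in little memory and updated recursively. A closely related question is whether the global maximum of the likelihood can be found at about the cost of running a single filter.

The usual tool for such questions is the forgetting of the initial distribution. It is exponentially fast under mixing conditions on $Q$ \cite{atar,legland2000}. Douc, Fort, Moulines and Priouret \cite{dfmp} proved it on general state spaces, for observations which need not come from the model, and this led to the consistency of the misspecified maximum likelihood estimator \cite{doucmoulines}. For a correctly specified model with positive likelihood, ergodicity of the signal gives forgetting without a rate \cite{vanhandel}. On a compact set of parameters where forgetting is uniformly exponential, the limiting log-likelihood is analytic \cite{ruelle,hanmarcus}, and polynomial approximation is natural.

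No uniform rate holds on the whole parameter space. Forgetting becomes arbitrarily slow near reducible chains, and it may fail for an ergodic chain when the likelihood vanishes \cite{kaijser}. This part of the space cannot be discarded. As soon as one state too many is fitted, it makes the likelihood ratio statistic diverge \cite{gassiatkeribin}; see also the discussion in \cite{gassiatvanhandel}.

The available algorithms reflect this difficulty. The Baum--Welch algorithm \cite{baum} has local guarantees \cite{ybw}. Recursive maximum likelihood \cite{legland1997,tadic} and online versions of EM \cite{cappe,lecorff} converge, when this is known, to stationary points of the limiting criterion. Spectral methods \cite{hkz} need a correctly specified model of full rank, and do not maximise the likelihood. The obstacles to recursive Bayesian inference on a static parameter are reviewed in \cite{kantas}. To our knowledge, the only general method for the global maximum is a search over a fine grid, whose cost is a power of $n$ with an exponent growing with $k$. When the alphabet is part of the input, the worst-case problem is hard already for two states \cite{abe}.

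We answer both questions positively for every fixed $k$. Theorem~\ref{thm:rational} shows that the whole log-likelihood surface is close to a rational function of polylogarithmic degree. Theorem~\ref{thm:algo} computes this function recursively. Neither result assumes identifiability, a correct number of states, or a rate of forgetting. The exponents of $\log n$ that we obtain grow quickly with $k$, so the algorithm settles a question of complexity and is not offered as a practical procedure.

The proof replaces forgetting by a hierarchy of at most $k$ time scales. As in \cite{budhiraja,kleptsyna,dfmp}, we run independent copies of the signal conditioned on the observations. We use $j$ copies for each $j\le k+1$, rather than two. Between the time needed for two of $j+1$ copies to meet and the time needed for two of $j$ copies to meet, the conditional chain splits into $j$ moving classes. It forgets quickly within each class and rarely changes class. Such classes are the \emph{jets} of the decomposition-separation theorem for inhomogeneous chains \cite{blackwell,sonin}; we need a finite-time version which is stable when $\theta$ varies. We also borrow Newman's rational approximation of the sign function \cite{newman} and the merging scheme of \cite{bentley}. Approximate sufficient statistics based on polynomial approximation were used for generalised linear models in \cite{huggins}.

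Section~\ref{sec:main} contains the assumptions and the main results. Section~\ref{sec:appl} gives their consequences for inference, and Section~\ref{sec:examples} some examples. The proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}. The algebraic tools are collected in the Appendix.

\section{Assumptions and Main results}\label{sec:main}

A real polynomial has \emph{size} $\Delta$ if its degree is at most $\Delta$ and the moduli of its coefficients sum to at most $2^\Delta$. Given a horizon $n$ and an integer $b\ge1$, let $\Bset=[-b,b]^D$. A \emph{rational function of size $\Delta$} is a ratio $P/R$ of two polynomials of size $\Delta$, with $R\ge1$ on $\Bset$. A word $y_{0:n-1}$ is \emph{admissible} if $\|T(y_t)\|_1\le b$ for all $t<n$. Consider the following assumptions.
\begin{enumerate}[(H1)]
\item $b\le(\log n)^\gamma$ for some constant $\gamma$.
\item The observation process satisfies one of the following conditions.
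\begin{enumerate}[(a)]
\item It is stationary, and its strong mixing coefficients satisfy $\alpha(m)\le c_0\exp(-m^\beta)$ for some $c_0,\beta>0$.
\item It is the observation process of an HMM with at most $k_\star$ states, whose initial distribution, transition matrix and emission distributions are arbitrary.
\end{enumerate}
\end{enumerate}
Here $\alpha(m)$ is the supremum of $|\PP(A\cap B)-\PP(A)\PP(B)|$ over $t$, $A\in\sigma(Y_i,i<t)$ and $B\in\sigma(Y_i,i\ge t+m)$. Under (H1), the box $\Bset$ may contain transition probabilities smaller than any power of $1/n$. It thus contains filters which forget nothing over the whole horizon.

In all the statements, $a\ge1$ is an arbitrary integer and $n\geq n_0$. The constants $C$ and $n_0$ depend only on $a,k,d,\gamma$, and on $(c_0,\beta)$ or $k_\star$. In particular, the results under (H2b) are uniform over all sources with $k_\star$ states.

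\begin{thm}\label{thm:rational}
Assume (H1--2). With probability at least $1-n^{-a}$, the following holds if $Y_{0:n-1}$ is admissible. For all $0\le s<t\le n$ and $x,x'\in\Xset$, there exists a rational function $P/R$ of size $(\log n)^C$ such that
\[
\sup_{\theta\in\Bset}\Bigl|\log Z^\theta_{s,t}(x,x')-\frac{P(\theta)}{R(\theta)}\Bigr|\le n^{-a}\,.
\]
\end{thm}

We now turn to the computation of these functions. Time and memory are counted in bit operations and bits. The numbers $T(y_t)$ are read to $O(\log n)$ binary digits.

\begin{thm}\label{thm:algo}
Assume (H1). There exists a deterministic algorithm which is given $n,b,a$, reads the observations once and in order, and has the following properties.
\begin{enumerate}[(i)]
\item For every admissible word and every $t\le n$, after reading $y_{t-1}$ it holds $k^2$ rational functions which are within $n^{-a}$ of the functions $\theta\mapsto\log Z^\theta_{0,t}(x,x')$, uniformly on $\Bset$.
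\item Under (H2), with probability at least $1-n^{-a}$, if $Y_{0:n-1}$ is admissible then its memory and its running time for each observation are at most $(\log n)^C$.
\end{enumerate}
\end{thm}

\begin{rem}
The algorithm knows nothing about the source, and its output is always correct. Only its cost is random. By \eqref{eq:lik}, the output gives the likelihood and the filter with relative error $O(n^{-a})$, for every $\theta\in\Bset$ and every $\nu$. It therefore determines the joint posterior distribution of $(\theta,X_t)$ within $O(n^{-a})$ in total variation, for every prior on the normalised parameters in $\Bset$. The prior may be chosen after the data have been discarded.
\end{rem}

Some assumption on the observations is necessary.

\begin{prop}\label{prop:lower}
Let $k=2$, $\Yset=\{0,1\}$ and $b\ge2\log n$. Suppose that, from a summary of the word, one can recover $\log p_{\nu,\theta}(y_{0:n-1})$ within $1$, for every word, every $\nu$ and every normalised $\theta\in\Bset$. Then some summary has at least $c\,(n/\log n)^{1/3}$ bits, where $c>0$ is an absolute constant.
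\end{prop}

\section{Applications to HMM}\label{sec:appl}

Let $\Theta_k$ be the set of all $k$-state HMM with emissions in one of the following families:
\begin{itemize}
\item all distributions on a finite alphabet;
\item the Gaussian distributions with mean in $[-c_1,c_1]$ and variance in $[1/c_1,c_1]$;
\item the Poisson distributions with mean in $[1/c_1,c_1]$.
\end{itemize}
Here $c_1>1$ is a fixed integer, on which the constants may depend. The initial distribution and the transition matrix are unrestricted, and zero entries are allowed. We write $p_\vartheta$ for the likelihood of $\vartheta\in\Theta_k$, and we take $b\ge(a+3)\log n$. On a finite alphabet every word is admissible.

\begin{cor}[Global maximum likelihood]\label{cor:mle}
Assume (H1--2). There exists a one-pass algorithm which, on every admissible word, returns at each time $t\le n$ a parameter $\hat\vartheta_t\in\Theta_k$ such that
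\[
\log p_{\hat\vartheta_t}(y_{0:t-1})\ge\sup_{\vartheta\in\Theta_k}\log p_\vartheta(y_{0:t-1})-n^{-a}\,,
\]
together with the value of the supremum within $n^{-a}$. Its cost satisfies Theorem~\ref{thm:algo}(ii). In particular, the total running time is then at most $n(\log n)^C$.
\end{cor}

No relation between $k$ and the source is assumed. The corollary thus applies to the overfitted maxima which enter likelihood ratio tests and penalised likelihood criteria for the number of states.

The next result says that, for statistical purposes, the sample can be replaced by a polylogarithmic number of bits. Let $\PP^n_\vartheta$ be the distribution of $Y_{0:n-1}$ under $\vartheta$.

\begin{cor}[Sufficiency]\label{cor:suff}
Let the alphabet be finite. There exist a statistic $S_n$ of at most $(\log n)^C$ bits, computable in one pass in time $n(\log n)^C$, and a Markov kernel $\Pi_n$ from its values to $\Yset^n$, such that
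\[
\sup_{\vartheta\in\Theta_k}\bigl\|\PP^n_\vartheta-(\PP^n_\vartheta\circ S_n^{-1})\,\Pi_n\bigr\|_{\mathrm{TV}}\le n^{-a}\,.
\]
\end{cor}

\section{Examples}\label{sec:examples}

\subsection{Regime switching fitted to stochastic volatility}
Consider the stationary stochastic volatility model treated in \cite{dfmp}. The logarithm of the squared return is a Gaussian autoregression of order one plus an independent noise with exponential tails. This process satisfies (H2a). With $T(y)=(1,y,y^2)$ and $b=\lfloor(\log n)^5\rfloor$, it is admissible except with probability $o(n^{-a})$. Corollary~\ref{cor:mle} therefore computes the best $k$-regime Gaussian fit, for any fixed $k$, although no finite-state model is correct.

\subsection{Rare changes of regime}
Let the source have $k_\star$ states and transition probabilities of unrelated orders, such as $1$, $n^{-1/3}$ and $1/n$. It does not mix within the horizon, but (H2b) holds, with constants that do not depend on these orders.

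\subsection{Polynomials are not enough}
Take $k=2$ and $Q(1,2)=Q(2,1)=n^{-2}$, with $Q$ stochastic. For a finite alphabet and $b\geq 2\log n$, the box $\Bset$ contains the segment $g(1,\cdot)=1$, $g(2,\cdot)=\rme^{w}$, $|w|\le1$. On this segment,
\[
\log Z_{0,n}(1,1)=n\max(w,0)+O(\log n)\,.
\]
By Bernstein's theorem on the approximation of $|w|$, a polynomial within $1$ of this function has degree at least $cn/\log n$. The denominator in Theorem~\ref{thm:rational} is therefore needed.

\section{Proof of Theorem \ref{thm:rational}}\label{sec:proof1}

A quantity is \emph{moderate} if it is bounded by a power of $\log n$, and \emph{negligible} if it is $O(n^{-a})$ for every $a$. These bounds are always uniform in the word, the parameter and the time intervals. A partition is moderate if its number of cells is. Throughout, $n$ is large and $c>0$ denotes a constant depending only on $k$.

Fix a moderate integer $L\ge\max(b,(\log n)^2)$. Under (H2a), choose it so that $\alpha(L)\le\exp(-(\log n)^2)$. A positive matrix or vector is \emph{balanced} if the logarithms of its entries differ by $O(L^2)$. On an admissible word, the matrices $A^\theta_t$ are balanced. A product of any number of balanced matrices is balanced, because the row index affects only the first factor and the column index only the last. We write $\|M\|$ for the sum of the entries of a nonnegative matrix.

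\subsection{Time scales of the conditional chain}

Given an interval $[s,t]$ and a positive vector $h$, put $h_t=h$ and $h_v=Z_{v,t}h$. The \emph{conditional chain} on $[s,t]$ has transitions
\[
A_v(x,x')\,h_{v+1}(x')/h_v(x)\,,\qquad s\le v<t\,.
\]
For normalised $\theta$ and $h=\one$, it is the signal conditioned on $y_{s:t-1}$. Several copies of a chain \emph{meet} if two of them occupy the same state at the same time.

Let $\hat\theta$ be a point nearest to $\theta$ in the grid $\Bset\cap n^{-2}\mathbb{Z}^D$, which has at most $n^{3D}$ points. We say that $[s,t]$ is \emph{$j$-merging for $\theta$} if, for the parameter $\hat\theta$, for every $h$ and for all starting states, $j$ independent copies of the conditional chain meet with probability at least $1/2$. This property depends only on $y_{s:t-1}$. It passes to larger intervals, by the Markov property. Every interval is $(k+1)$-merging, and none is $1$-merging. On an admissible word, replacing $\hat\theta$ by $\theta$ changes the probability of any event concerning at most $k+1$ copies by a factor at most $2$.

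A \emph{segmentation} is a division of $[0,n]$ into consecutive intervals, called segments. A word is \emph{regular} if there are a moderate partition of $\Bset$ and, for each cell $U$ and each $j\in\{1,\dots,k+1\}$, a segmentation $\mathcal S_j(U)$ such that, for all $\theta\in U$:
\begin{enumerate}[(S1)]
\item every union of $L^5$ consecutive segments of $\mathcal S_j(U)$ is $j$-merging;
\item no segment of $\mathcal S_j(U)$ contains more than $L^5$ non-overlapping $j$-merging intervals.
\end{enumerate}
We always take the single segment $[0,n]$ for $j=1$, and the segments of length one for $j=k+1$. Both conditions are then trivial.

\begin{prop}\label{prop:regular}
Under (H2), $Y_{0:n-1}$ is regular with probability at least $1-n^{-a}$.
\end{prop}

\begin{proof}
Fix a grid point and $j\in\{2,\dots,k\}$. Let $E(s,t)$ be the event that $[s,t]$ is $j$-merging, and call such an interval an occurrence. We attach to the grid point a deterministic label, taken from a fixed set of moderate cardinality. To each label we attach a segmentation, and we show that (S1--2) fail with probability at most $\exp(-(\log n)^2/2)$. The result then follows from a union bound, the cells being the sets of parameters which have the same labels for all $j$.

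Let $\bar n$ be the least power of two exceeding $n$. For a law $P$ of the observations, let $m(P)$ be the least power of two $m\le n$ such that $P(E(0,m))\ge1/2$, with $m(P)=\bar n$ if there is none.

\emph{Case (H2a).} The label is $m=m(\PP)$. The segments have length $m$, except possibly the last. If $m=\bar n$, (S1) is void. Otherwise, a union of $L^5$ segments contains $L^2$ intervals of length $m$ separated by gaps of length $L$. The probability that none is an occurrence is at most $2^{-L^2}+L^2\alpha(L)$.

Condition (S2) is trivial if $m=1$. If $m\geq2$ and it fails, then some interval $[s,s']$ of length at most $m/2$ contains $L^2$ occurrences separated by gaps of length at least $L$. Fix $[s,s']$, and let $\tau_q$ be the first time by which $q$ such separated occurrences have been completed after $s$. Since $\PP(E(0,m/2))<1/2$,
\[
\PP(\tau_{q+1}\le s')\le\sum_{t<s'-L}\PP\bigl(\tau_q=t,\ E(t+L,s')\bigr)\le\tfrac12\,\PP(\tau_q\le s')+n\alpha(L)\,.
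\]
Thus $\PP(\tau_{L^2}\le s')\le2^{-L^2}+2n\alpha(L)$. A union bound over the intervals concludes.

\emph{Case (H2b).} Let $\{\xi_t\}$ be the hidden chain of the source, and $\PP_z$ the law of the observations when $\xi_0=z$. The label is the vector $(m_z)_z$, where $m_z=m(\PP_z)$. A segment which starts at time $s$ ends at the first time $t>s$ such that $t=s+m_{\xi_s}$ or $m_{\xi_t}<m_{\xi_s}$. It is \emph{interrupted} if it ends before $s+m_{\xi_s}$. We run this construction for all times and truncate it at $n$. The endpoints are stopping times of the filtration $\sigma(\xi_{0:t},Y_{0:t-1})$.

Consider a segment with $m=m_{\xi_s}\ge2$, and cut it into two parts of length at most $m/2$. At each time $t$ before its end we have $m_{\xi_t}\ge m$. Hence $E(t,t+m/2)$ has conditional probability less than $1/2$. By the strong Markov property, a given part contains $L^2$ non-overlapping occurrences with probability at most $2^{-L^2}$. This gives (S2).

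Call a segment successful if it is an occurrence or has length $\bar n$. Suppose that a segment starts from a state $z$ for which $m_z$ is the $i$-th smallest value in the label. We claim that one of the next $i$ segments is successful with probability at least $4^{-i}$. If the segment is interrupted with probability less than $1/4$, it is itself successful with probability at least $1/4$. This is always the case for $i=1$. Otherwise, with probability at least $1/4$, the next segment starts from a state with a smaller value, and the claim follows by induction. Consequently, $L^5-1$ consecutive segments are all unsuccessful with probability at most $(1-4^{-k_\star})^{\lfloor(L^5-1)/k_\star\rfloor}$. A segment of length $\bar n$ does not fit in $[0,n]$, so (S1) follows.
\end{proof}

\subsection{Piecewise polynomial functions}

Consider a family of real functions, each defined on a cell of a given moderate partition of $\Bset$. We call it \emph{tame} if, for every $a$, there is a moderate refinement of the partition such that each function is within $n^{-a}$ of a polynomial of moderate size on each subcell of its domain. The refinement is common to the whole family. The cells are arbitrary sets.

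\begin{lem}\label{lem:rules}
Let a tame family be given. Below, only members with a common domain are combined.
\begin{enumerate}[(i)]
\item Signed sums of $n^{O(1)}$ members form a tame family. One may add constants of order $n^{O(1)}$ and negligible errors.
\item If the members have moderate oscillation, then for any fixed $p$ there is a moderate refinement on whose cells they oscillate by at most $L^{-p}$.
\item The functions $\log\sum_\iota\exp f_\iota$ form a tame family, provided that the $f_\iota$ are members, the logarithm of the number of terms is moderate, and the differences $f_\iota-f_{\iota'}$ have moderate oscillation.
\item If the logarithms of the entries of some balanced matrices are members, then the logarithms of the entries of products of moderately many of these matrices form a tame family.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) is clear, and (ii) follows from Lemma~\ref{lem:refine} applied to the approximating polynomials.

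For (iii), replace each $f_\iota$ by its approximating polynomial $p_\iota$. This changes the result by at most the approximation error. By Lemma~\ref{lem:refine}, we may refine until each $p_\iota-p_{\iota_0}$ oscillates by at most $1/10$, where $\iota_0$ is a fixed index. On a cell, we then have
\[
\log\sum_\iota\rme^{p_\iota}=p_{\iota_0}+\mathrm{const}+\log\sum_\iota w_\iota\rme^{q_\iota}\,,
\]
where $w$ is a probability vector and the $q_\iota$ are polynomials of moderate size with $|q_\iota|\le1/10$ on the cell. Expand the exponentials at $0$ and the logarithm at $1$, both to order $L$. The result is a polynomial of moderate size, and the error is $O(2^{-L})$.

For (iv), write an entry of the product as a sum over paths. The logarithmic weights of two paths differ by a moderate amount, so (i) and (iii) apply.
\end{proof}

A product of $n$ matrices is out of reach of (iv). The next two subsections show how to pass from one time scale to the next, however far apart they are.

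\subsection{Jets}

The \emph{overlap} of two probability vectors $\mu,\mu'$ on $\Xset$ is $\sum_x\min(\mu(x),\mu'(x))$. If it is at least $\delta$, independent samples from $\mu$ and $\mu'$ coincide with probability at least $\delta^2/k$. Put $\kappa=1/(4k^2)$ and $\epsilon=\kappa/(8k^2)$. Fix $j\le k$, and consider a chain on $\Xset$ with transition matrices $P_v$ such that
\begin{equation}\label{eq:M}
\text{among any $j+1$ rows of $P_v$, repetitions allowed, two have overlap at least $\kappa$.}
\end{equation}
An interval $[s,t]$ is \emph{calm} if there are $j$ starting states at time $s$ whose laws at time $t$ have pairwise overlaps at most $\epsilon$. An interval reduced to a point is calm.

\begin{lem}\label{lem:jets}
Assume \eqref{eq:M} and let $[s,t]$ be calm. For $s\le v\le t$, there exist a partition of $\Xset$ into sets $J_1(v),\dots,J_j(v)$, called jets, and states $z_i(v)\in J_i(v)$, with the following properties.
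\begin{enumerate}[(i)]
\item Started from $z_i(v)$ at time $v$, the chain stays in $J_i$ up to time $t$ with probability at least $1-\kappa/(8k)$.
\item For $v<t$, each row of $P_v$ has overlap at least $\kappa$ with the row of some $z_i(v)$.
\item Two independent copies at distinct states of $J_i(v)$, $v<t$, move to distinct states of $J_i(v+1)$ with probability at most $1-c$.
\item Run $j$ independent copies on a subinterval of $[s,t]$, from any states. Call a step \emph{irregular} unless the copies are in distinct jets before the step and none of them changes jet. The probability that the copies do not meet and make at least $q$ irregular steps is $O(\rme^{-cq})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu_i(v,\cdot)$ be the law at time $v$ of the chain started from the $i$-th state in the definition of a calm interval. Put $x$ in $J_i(v)$ if $i$ is the least index maximising $\mu_i(v,x)$. For $i'\ne i$, let $H=\{(v,x):\mu_{i'}(v,x)\ge\mu_i(v,x)\}$. Decomposing on the last visit to $H$ shows that the event that the chain visits $H$ and ends at $x'$ is at most as likely from the $i$-th start as from the $i'$-th. Its probability from the $i$-th start is thus at most $\min(\mu_i(t,x'),\mu_{i'}(t,x'))$. Summing over $x'$ and $i'$, the $i$-th chain stays in $J_i$ throughout with probability at least $1-k\epsilon$. By the Markov property, some state of $J_i(v)$ does at least as well from time $v$. This gives (i).

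By (i), the rows of two different states $z_i(v)$ have overlap at most $\kappa/4$. Applying \eqref{eq:M} to $x,z_1(v),\dots,z_j(v)$ gives (ii).

For (iii), apply \eqref{eq:M} to the two given states and the $z_{i'}(v)$, $i'\ne i$. If the rows of the given states overlap by $\kappa$, the copies coincide after one step with probability at least $\kappa^2/k$. Otherwise one of these rows overlaps by $\kappa$ with that of some $z_{i'}(v)$, and that copy leaves $J_i$ with probability at least $\kappa/2$.

For (iv), start at time $v<t$. By (i) and (ii), with probability at least $(\kappa/2)^k$ no copy changes jet after time $v+1$. On this event, if the copies are in distinct jets at time $v+1$, there is at most one irregular step. If two of them share a jet, then $K+1$ irregular steps without a meeting require these two to stay distinct in that jet for $K$ steps. By (iii), this has probability at most $k^2(1-c)^K$. For a large constant $K$, the probability of completing $K+1$ irregular steps without a meeting is therefore at most $1-(\kappa/2)^k/2$. The strong Markov property concludes.
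\end{proof}

\subsection{From one time scale to the next}

\begin{prop}\label{prop:key}
Fix an admissible word and $j\in\{1,\dots,k\}$. Consider a collection of pairs $(U,I)$, where $U$ is a cell of a moderate partition of $\Bset$ and $I\subset[0,n]$ is an interval divided into blocks. Assume that:
\begin{enumerate}[(a)]
\item for every $\theta\in U$, each block is $(j+1)$-merging, and $I$ contains at most $L^5$ non-overlapping $j$-merging intervals;
\item the logarithms of the entries of the matrices $Z^\theta$ over the blocks, as functions on $U$, form a tame family.
\end{enumerate}
Then the logarithms of the entries of the matrices $Z^\theta$ over the intervals $I$ form a tame family.
\end{prop}

\begin{proof}
Let $B_0^\theta,\dots,B_{N-1}^\theta$ be the products over the blocks of $I$. Divide each by its first entry. By Lemma~\ref{lem:rules}(i), this affects neither (b) nor the conclusion. The logarithms of the entries are now $O(L^2)$. By Lemma~\ref{lem:rules}(ii), we may assume that they oscillate by at most $L^{-7}$ on $U$.

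From now on, time counts blocks. Put $h^\theta_v=B^\theta_v\cdots B^\theta_{N-1}\one$ and
\[
P^\theta_v(x,x')=B^\theta_v(x,x')\,h^\theta_{v+1}(x')/h^\theta_v(x)\,.
\]
This is the conditional chain on $I$, observed at the ends of the blocks. We call it the $\theta$-chain, and put $\ell=L^3$.

\medskip\noindent\emph{Step 1: there are few calm intervals.}
Within a block, $j+1$ copies of the conditional chain meet with probability at least $1/4$. Some given pair thus meets with probability at least $\kappa$. Letting this pair move together after the meeting shows that \eqref{eq:M} holds for $P^\theta_v$.

Starting from time $0$, take the longest calm interval, then one more step, and repeat. Each calm interval together with the step following it is not calm. On such an interval, $j$ copies meet with probability at least $\epsilon^2/k$, from any starting states. On $\ell$ consecutive ones, they fail to meet with probability at most $\rme^{-c\ell}$.

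Append one more of these intervals, and put an arbitrary terminal vector $h$ at its end. The vector which $h$ induces at the end of the first $\ell$ intervals is balanced, and so is $h^\theta$. The law of $j$ copies on the first $\ell$ intervals therefore changes by a factor at most $\rme^{O(L^2)}$. Hence the union of $\ell+1$ consecutive intervals is $j$-merging. By (a), for every $\theta\in U$:
\begin{equation}\label{eq:pieces}
[0,N]\text{ consists of moderately many $\theta$-calm intervals and single steps.}
\end{equation}

Fix $\theta_0\in U$, and set
\[
W^\theta_v(x,x')=B^\theta_v(x,x')\,h^{\theta_0}_{v+1}(x')/h^{\theta_0}_v(x)\,,\qquad W^\theta_{s,t}=W^\theta_s\cdots W^\theta_{t-1}\,.
\]
These matrices are balanced, $W_v^{\theta_0}=P_v^{\theta_0}$, and $|\log W_v^\theta(x,x')-\log W_v^{\theta_0}(x,x')|\le L^{-7}$. The \emph{$\theta$-weight} of a path is the product of the corresponding entries of the $W^\theta_v$. Since the vectors $h^\theta_v$ and $h_v^{\theta_0}$ are balanced, every path on $[s,t]$ satisfies
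\begin{equation}\label{eq:weight}
\text{probability for the $\theta$-chain, given its start}=\rme^{O(L^2)}\,\frac{\text{$\theta$-weight}}{\|W^\theta_{s,t}\|}\,.
\end{equation}
By \eqref{eq:pieces} for $\theta_0$ and Lemma~\ref{lem:rules}(i) and (iv), it suffices to prove tameness of the functions $\log W^\theta_{s_0,t_0}(x,x')$, where $[s_0,t_0]$ is $\theta_0$-calm. We fix such an interval. Unless stated otherwise, jets and irregular steps refer to the jets $J_i$ of the $\theta_0$-chain on it.

\medskip\noindent\emph{Step 2: forgetting within a jet.}
Fix $i$. Let $V^\theta_v$ be the submatrix of $W^\theta_v$ on $J_i(v)\times J_i(v+1)$, and $V^\theta_{s,t}$ the corresponding products. Consider $M=V^\theta_{s,s+\ell}$. By the Cauchy--Binet formula, each $2\times2$ minor of $M$ is bounded in modulus by the total weight of the pairs of paths, from two given states, which stay in the jet without meeting. By Lemma~\ref{lem:jets}(iii), this weight is at most $(1-c)^\ell\exp(2\ell L^{-7})$. By Lemma~\ref{lem:jets}(i), $\|M\|\geq1/2$, so that every entry of $M$ is at least $\rme^{-O(L^2)}$. All the cross ratios of $M$ are therefore $1+O(\rme^{-c\ell})$. It follows that, for any nonzero nonnegative row vector $u$ and column vector $u'$,
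\[
\log(uMu')=\log(uM\one)+\log(\one^{\top}Mu')-\log\|M\|+O(\rme^{-c\ell})\,.
\]
Apply this with $M=V^\theta_{v-\ell,v}$ for successive values of $v$. For $t-s\ge\ell$, we obtain
\begin{multline}\label{eq:telescope}
\log V^\theta_{s,t}(x,x')=\log(V^\theta_{s,s+\ell}\one)(x)+\sum_{v=s+\ell}^{t-1}\log\frac{\|V^\theta_{v-\ell,v+1}\|}{\|V^\theta_{v-\ell,v}\|}\\
+\log\frac{(\one^{\top}V^\theta_{t-\ell,t})(x')}{\|V^\theta_{t-\ell,t}\|}+O(n\rme^{-c\ell})\,.
\end{multline}
Each term involves at most $\ell+1$ matrices. By Lemma~\ref{lem:rules}, the functions $\log V^\theta_{s,t}(x,x')$ form a tame family.

Let $\lambda^i_v$ be the value at $\theta$ of the $v$-th summand in \eqref{eq:telescope}, minus its value at $\theta_0$. Put $\lambda^i_v=0$ for $v<s_0+\ell$, and $\lambda^i(s,t)=\sum_{v=s}^{t-1}\lambda^i_v$. Then $\lambda^i_v=O(\ell L^{-7})$. Since $\ell^2L^{-7}=1/L$, for all $s_0\le s<t\le t_0$,
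\begin{equation}\label{eq:additive}
\log V^\theta_{s,t}(x,x')-\log V^{\theta_0}_{s,t}(x,x')=\lambda^i(s,t)+O(1/L)\,.
\end{equation}
This follows from \eqref{eq:telescope} if $t-s\ge\ell$, and is immediate otherwise.

\medskip\noindent\emph{Step 3: all the jets grow at the same rate.}
Fix $\theta\in U$ and $[s,t]\subset[s_0,t_0]$. Consider the $j$-tuples of paths on $[s,t]$ which start from given states and do not meet. Group them according to the set of irregular steps, the positions before and after each such step, and the final positions. Consider a group with $q$ irregular steps. The other steps form at most $q+1$ stretches. On each stretch, the paths are confined to $j$ distinct jets and are otherwise free. By \eqref{eq:additive}, the $\theta$-weight of the group is its $\theta_0$-weight multiplied by
\[
\exp\Bigl(\sum_{i=1}^j\lambda^i(s,t)+O\bigl((q+1)/L\bigr)\Bigr)\,.
\]
Put $w(s,t)=\log\|W^\theta_{s,t}\|$. By Lemma~\ref{lem:jets}(iv) and \eqref{eq:weight}, $j$ independent copies of the $\theta$-chain satisfy
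\begin{equation}\label{eq:tuples}
\PP(\text{no meeting, at least $q$ irregular steps})\le\exp\Bigl(\sum_{i=1}^j\bigl[\lambda^i(s,t)-w(s,t)\bigr]+O(L^2)-cq\Bigr)\,.
\end{equation}
Moreover, \eqref{eq:additive} and Lemma~\ref{lem:jets}(i) give
\begin{equation}\label{eq:upper}
\lambda^i(s,t)\le w(s,t)+1\,.
\end{equation}

Suppose now that $[s,t]$ also lies in a $\theta$-calm interval. Apply Lemma~\ref{lem:jets} to the $\theta$-chain on that interval, and call $z'_i(v)$ the distinguished states. The copies started from $z'_1(s),\dots,z'_j(s)$ do not meet with probability at least $1-\kappa/8$. Take $q=0$ in \eqref{eq:tuples} and use \eqref{eq:upper}. This gives $\lambda^i(s,t)-w(s,t)=O(L^2)$ for every $i$. The $\lambda^i$ are additive, so \eqref{eq:pieces} implies that
\begin{equation}\label{eq:same}
|\lambda^i(s,t)-\lambda^1(s,t)|\ \text{is moderate, for all $i$, all $[s,t]\subset[s_0,t_0]$ and all $\theta\in U$.}
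\end{equation}

\medskip\noindent\emph{Step 4: the $\theta$-chain rarely changes jet.}
Again let $[s,t]$ lie in $[s_0,t_0]$ and in a $\theta$-calm interval. Take $q=\ell$ in \eqref{eq:tuples}. By \eqref{eq:upper}, the right-hand side tends to zero. Hence, from any $z'_i(s)$, the $\theta$-chain makes fewer than $\ell$ changes of jet in $[s,t]$ with probability at least $1-\kappa/4$. By Lemma~\ref{lem:jets}(ii) for the $\theta$-chain, from any state at time $s$ it makes at most $\ell$ changes with probability at least $\kappa/2$. This holds for every starting time, so the strong Markov property bounds the probability of $\ell(\ell+1)$ changes in $[s,t]$ by $(1-\kappa/2)^\ell$.

Sum over the pieces in \eqref{eq:pieces}. There is a moderate $K$ such that, from any state, the $\theta$-chain changes jet more than $K$ times in $[s_0,t_0]$ with probability $O(\rme^{-c\ell})$. By \eqref{eq:weight}, and because $W^\theta_{s_0,t_0}$ is balanced, the paths with more than $K$ changes carry a negligible fraction of each entry of $W^\theta_{s_0,t_0}$. This is uniform in $\theta\in U$.

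\medskip\noindent\emph{Step 5: summation.}
Consider the paths from $x$ to $x'$ with at most $K$ changes of jet. Group them according to the times of the changes and the states before and after each change. The logarithm of the number of groups is moderate. Let $f_\iota(\theta)$ be the logarithm of the $\theta$-weight of the group $\iota$. It is a sum of at most $2K+1$ logarithms of entries of matrices $V^\theta_{s,t}$ and $W^\theta_v$. The $f_\iota$ thus form a tame family. By \eqref{eq:additive} and \eqref{eq:same},
\[
f_\iota(\theta)-f_\iota(\theta_0)-\lambda^1(s_0,t_0)
\]
is moderate, uniformly in $\iota$ and $\theta$. The differences $f_\iota-f_{\iota'}$ therefore have moderate oscillation on $U$, and Lemma~\ref{lem:rules}(iii) applies. By Step 4, $\log W^\theta_{s_0,t_0}(x,x')$ differs from $\log\sum_\iota\exp f_\iota(\theta)$ by a negligible amount. This completes the proof.
\end{proof}

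\begin{proof}[Proof of Theorem \ref{thm:rational}]
By Proposition~\ref{prop:regular}, it suffices to consider a regular admissible word. Let $\mathcal F_j$ be the family of the functions $\log Z^\theta_{s,t}(x,x')$, restricted to a cell $U$, for which $[s,t]$ lies in a segment of $\mathcal S_j(U)$. The family $\mathcal F_{k+1}$ consists of linear functions, and is tame.

Assume that $\mathcal F_{j+1}$ is tame, and let $[s,t]$ lie in a segment of $\mathcal S_j(U)$. Divide it into blocks, each made of $L^5$ complete segments of $\mathcal S_{j+1}(U)$, and two end pieces, each meeting at most $L^5+1$ such segments. Lemma~\ref{lem:rules}(iv) gives tameness for the blocks and the end pieces. By (S1) for $j+1$ and (S2) for $j$, Proposition~\ref{prop:key} applies to the union of the blocks. Another use of Lemma~\ref{lem:rules}(iv) shows that $\mathcal F_j$ is tame.

After $k$ steps, $\mathcal F_1$ is tame. It contains all the intervals. So, for each function $F(\theta)=\log Z^\theta_{s,t}(x,x')$, there is a moderate number of polynomials of moderate size such that, at each point of $\Bset$, one of them is within $n^{-a-1}/2$ of $F$. Both $|F|$ and the Lipschitz constant of $F$ for the supremum norm are at most $n^2$. Lemma~\ref{lem:glue} concludes the proof.
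\end{proof}

\section{Proof of Theorem \ref{thm:algo}, Proposition \ref{prop:lower} and Corollaries \ref{cor:mle} and \ref{cor:suff}}\label{sec:proof2}

A function is \emph{explicit} if its graph is given by a first-order formula over the reals in a bounded number of variables, and if its values at rational points are rational and computable in polynomial time. Its \emph{length} is that of the formula.

The function $\log\sum_{z=1}^k\rme^{w_z}$ has an explicit approximation on $\rset^k$, with error $\varepsilon$ and length polynomial in $\log(1/\varepsilon)$. To obtain it, subtract the largest $w_z$, drop the terms smaller than $\varepsilon/(4k)$, and use Taylor polynomials for the exponential and the logarithm. In the same way, Taylor polynomials on dyadic intervals approximate the logarithm on $[n^{-O(1)},n^{O(1)}]$.

The algorithm rests on the fact that approximation by $P/R$ is a convex feasibility problem in $(P,R)$.

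\begin{lem}\label{lem:compress}
Let $F:\Bset\to[-n^2,n^2]$ be $n^2$-Lipschitz, and let an explicit function $\tilde F$ with $|\tilde F-F|\le\varepsilon\le1$ be given. For each integer $\Delta$, there is a procedure which either fails or returns a rational function within $8\varepsilon$ of $F$. It does not fail if $F$ is within $\varepsilon$ of a rational function of size $\Delta$. The length of its output is polynomial in $\Delta$, $\log n$ and $\log(1/\varepsilon)$. Its running time is polynomial in these quantities and in the length of $\tilde F$.
\end{lem}

\begin{proof}
We search among the pairs $(P,R)$ of degree at most $\Delta$ whose coefficients have $\ell^1$ norm at most $2^{\Delta+2}$. Let $\mathcal K$ be the convex set of those which satisfy
\begin{equation}\label{eq:constraints}
R(\theta)\ge2\,,\qquad|P(\theta)-\tilde F(\theta)R(\theta)|\le3\varepsilon R(\theta)\,,\qquad\text{for all }\theta\in\Bset\,.
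\end{equation}
If $P_0/R_0$ has size $\Delta$ and is within $\varepsilon$ of $F$, then $\mathcal K$ contains a ball around $(3P_0,3R_0)$. Its radius is $2^{-m}$, with $m$ polynomial in $\Delta$, $\log n$ and $\log(1/\varepsilon)$.

Accept a candidate if $R\ge1$ and $|P-\tilde FR|\le6\varepsilon R$ on $\Bset$. By (F1) in the Appendix, this is decided in polynomial time. If the candidate is rejected, bisection with the same decision procedure finds a rational $\theta'\in\Bset$ within $2^{-m'}$ of a point $\theta$ where the test fails. We take $m'$ polynomial and large enough. If $R(\theta)<1$, then $R(\theta')<2$. Otherwise $|P-FR|>5\varepsilon R$ at $\theta$. By the Lipschitz bounds, $|P-FR|>4\varepsilon R$ at $\theta'$, and so $|P-\tilde FR|>3\varepsilon R$ at $\theta'$. In both cases, \eqref{eq:constraints} at $\theta'$ provides a rational half-space which contains $\mathcal K$ and not the candidate.

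By (F3), we either obtain an accepted candidate or certify that $\mathcal K$ contains no ball of radius $2^{-m}$. In the second case the procedure fails. An accepted candidate is within $7\varepsilon$ of $F$. Doubling $P$ and $R$ and rounding their coefficients to polynomially many digits costs at most a further $\varepsilon$, and keeps $R\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
An $\varepsilon$-\emph{summary} of $[s,t]$ is a matrix of rational functions within $\varepsilon$ of the functions $\log Z^\theta_{s,t}(x,x')$ on $\Bset$. Let $f_1$ and $f_2$ be $\varepsilon$-summaries of $[s,v]$ and $[v,t]$. Then
\[
\log\sum_{z\in\Xset}\exp\bigl(f_1(x,z)+f_2(z,x')\bigr)
\]
is within $2\varepsilon$ of $\log Z^\theta_{s,t}(x,x')$. We thus have an explicit function within $3\varepsilon$ of the latter. Run the procedure of Lemma~\ref{lem:compress} with $\Delta=1,2,4,\dots$ until it succeeds, which it eventually does by the Weierstrass theorem. This \emph{merges} $f_1$ and $f_2$ into a $24\varepsilon$-summary of $[s,t]$.

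Each new observation gives an $\varepsilon_0$-summary of an interval of length one, where $\varepsilon_0=n^{-a-10}$, because the functions $\log A^\theta_t(x,x')$ are linear. The algorithm stores this summary. Whenever two stored summaries cover intervals of equal length, it replaces them by their merge. At time $t$, the stored intervals correspond to the binary digits of $t$. Merging copies of them from left to right gives a summary of $[0,t]$. The merges are nested to depth at most $2\log_2n$, so the error is at most $24^{2\log_2n}\varepsilon_0\le n^{-a}$. This proves (i).

Apply Theorem~\ref{thm:rational} with $a+10$ in place of $a$. On the resulting event, every merge succeeds with a moderate $\Delta$. The length of its output does not depend on the lengths of its inputs. Hence all the summaries have moderate length, and every merge takes moderate time. There are $O(\log n)$ stored summaries, and $O(\log n)$ merges per observation. This proves (ii).
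\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mle}]
Let $\delta=n^{-a-2}$. Replace each row $\pi$ of $Q$, and in the finite case each emission vector, by $(1-m\delta)\pi+\delta\one$, where $m$ is its length. The weight of each hidden path is multiplied by at least $1-O(n\delta)$. Restricting these entries to be at least $\delta$ thus lowers the maximum log-likelihood by $O(n^{-a-1})$. The likelihood is linear in $\nu$, so $\nu$ may be taken to be a point mass.

The restricted parameter set is semialgebraic, and its image in the coordinates $\theta$ lies in the interior of $\Bset$. These coordinates are obtained from the usual ones by rational operations and logarithms. Run the algorithm of Theorem~\ref{thm:algo} with $a+1$. Its output gives an explicit function within $O(n^{-a-1})$ of the log-likelihood on the restricted set. By (F1) and bisection, we find its supremum within $n^{-a-1}$, and then locate a near-maximiser to a moderate number of digits. The log-likelihood has Lipschitz constant $n^{O(1)}$ on this set, so rounding to a rational element of $\Theta_k$ has a negligible effect. The time needed is polynomial in $\log n$ and in the length of the summary.
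\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:suff}]
Take $b=\lceil(a+3)\log n\rceil$ and run the algorithm with $a+1$. Stop it if it exceeds the bounds of Theorem~\ref{thm:algo}(ii) for (H2b) with $k_\star=k$. Let $S_n$ be its final output, or a special symbol if it was stopped. Let $\Pi_n(s,\cdot)$ be the uniform distribution on $\{S_n=s\}$.

Suppose first that the transition and emission probabilities of $\vartheta$ are at least $\delta=n^{-a-2}$. The special symbol has probability at most $n^{-a-1}$. On every other level set of $S_n$, $p_\vartheta$ varies by a factor at most $\exp(2n^{-a-1})$. The total variation distance is therefore $O(n^{-a-1})$. Any other $\vartheta$ can be modified as in the previous proof, which moves $\PP^n_\vartheta$ by $O(n\delta)$ in total variation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Divide the times $0,\dots,n-1$ into $N$ blocks, of lengths $m_i\ge n/(2N)$. Put $a_i=\frac14+\frac{i-1}{2N}$ and choose $f_i\in\{a_i,a_i+\frac1{4N}\}$. In the $i$-th block, let $y_t=\lfloor(t+1)f_i\rfloor-\lfloor tf_i\rfloor$. Any $l$ consecutive letters of this block sum to $lf_i$, up to an error at most $1$. This defines one word for each of the $2^N$ choices.

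Let $\nu$ be uniform and $Q(1,2)=Q(2,1)=n^{-2}$. For $w\in[1/4,3/4]$, let $g(1,\cdot)$ be the Bernoulli distribution with mean $(\rme^w-1)/(\rme-1)$, and $g(2,y)=g(1,y)\rme^{y-w}$. Both are normalised. Put $G(w)=\sum_im_i\max(f_i-w,0)$.

A hidden path with $q$ switches satisfies $\sum_{t:x_t=2}(y_t-w)\le G(w)+q+N$, and the prior expectation of $\rme^q$ is at most $2$. Conversely, some path which is constant on the blocks achieves at least $G(w)-N$, and has prior probability at least $n^{-2N}/4$. Hence
\[
\log p_{\nu,\theta}(y_{0:n-1})=\sum_{t<n}\log g(1,y_t)+G(w)+O(N\log n)\,.
\]
At least $2^N/(n+1)$ choices give the same number of ones, and thus the same first term. Take two of them, and let $i$ be the largest index at which they differ. At $w=a_i$, their functions $G$ differ by $m_i/(4N)\ge n/(8N^2)$. For $N=\lfloor c(n/\log n)^{1/3}\rfloor$ with $c$ small, the two log-likelihoods then differ by more than $2$. These $2^N/(n+1)$ choices must have distinct summaries.
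\end{proof}

\appendix
\section{Technical Results}

We use three classical facts. In the first, polynomials have integer coefficients and are written in dense form.
\begin{enumerate}[(F1)]
\item For a fixed number of variables, the truth of a first-order sentence over the reals can be decided in polynomial time. Given a finite family of polynomials, one can also compute in polynomial time a partition of the space into connected sets on which each polynomial has constant sign, each set being described by a quantifier-free formula. This is cylindrical algebraic decomposition \cite{collins}; see also \cite[Chapter 11]{bpr}.
\item A family of $M\ge D$ real polynomials of degree at most $\Delta\geq1$ on $\rset^D$ takes at most $(8\rme\Delta M/D)^D$ sign vectors in $\{-1,0,1\}^M$ \cite{warren}, \cite[Corollary 2.1]{goldberg}.
\item Let $\mathcal K$ be a convex subset of the centred ball of radius $2^m$ in $\rset^N$. Suppose that an oracle, given a rational point, either accepts it or returns a rational half-space containing $\mathcal K$ and not the point. In oracle-polynomial time in $N$ and $m$, the ellipsoid method either finds an accepted point or certifies that $\mathcal K$ contains no ball of radius $2^{-m}$ \cite[Theorem 3.2.1]{gls}.
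\end{enumerate}

\begin{lem}\label{lem:refine}
Let $U\subset\rset^D$ be bounded, $\Delta\ge2$ and $\delta\in(0,1)$. There is a partition of $U$ into at most $(\Delta/\delta)^{C}$ sets, with $C$ depending only on $D$, such that the oscillation on each set of every polynomial of degree at most $\Delta$ is at most $\delta$ times its oscillation on $U$.
\end{lem}

\begin{proof}
The restrictions to $U$ of these polynomials form a space of dimension $N\le(\Delta+1)^D$. Fix a basis. Choose $\theta_1,\dots,\theta_N\in U$ for which the modulus of the evaluation determinant is at least half its supremum. By Cramer's rule, the associated Lagrange polynomials satisfy $|l_i|\le2$ on $U$. Partition $U$ according to the signs of $l_i-m\delta/N$, for $i\le N$ and integers $|m|\le 2N/\delta+1$. By (F2), the number of sets is as claimed. Each $l_i$ oscillates by at most $\delta/N$ on each set. The result follows from the identity $p-p(\theta_1)=\sum_i(p(\theta_i)-p(\theta_1))\,l_i$ on $U$.
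\end{proof}

The cells produced in Section~\ref{sec:proof1} have no short description. The last lemma shows that continuity makes such a description unnecessary.

\begin{lem}\label{lem:glue}
Let $F:\Bset\to[-n^2,n^2]$ be $n^2$-Lipschitz, and $\varepsilon=n^{-a-1}$. Let $p_1,\dots,p_J$ be a moderate number of polynomials of moderate size, with $\min_i|F-p_i|\le\varepsilon/2$ on $\Bset$. Then $F$ is within $5J\varepsilon$ of a rational function of moderate size.
\end{lem}

\begin{proof}
Round the coefficients of the $p_i$ to a moderate number of binary digits, so that $\min_i|F-p_i|\le\varepsilon$. Apply (F1) to the polynomials $p_i-p_{i'}-3\varepsilon$ and to those defining the faces of $\Bset$. On a resulting connected set $V\subset\Bset$, the graph which joins $i$ and $i'$ when $|p_i-p_{i'}|\le3\varepsilon$ is constant. For each component of this graph, consider the points of $V$ where $|F-p_i|\le\varepsilon$ for some $i$ in the component. These subsets are closed in $V$, are disjoint, and cover $V$. One of them is therefore equal to $V$. Hence a single $p_i$ is within $3J\varepsilon$ of $F$ on the whole of $V$.

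Let $q_1,\dots,q_S$ be the nonzero polynomials appearing in the descriptions of the sets. Divide them by a power of two, with moderate exponent, so that $|q_s|\le1$ on $\Bset$. Let $\Sigma$ be the set of sign vectors in $\{-1,1\}^S$ which they take on $\Bset$. By (F2), its cardinality is moderate. Each $\sigma\in\Sigma$ determines a set $V$, and hence a polynomial $p_\sigma$ which is within $3J\varepsilon$ of $F$ wherever the sign vector is $\sigma$.

We next move away from the zeros of $q=\prod_sq_s$. Let $\Delta\geq1$ be a moderate integer bounding its degree. Put $\delta=n^{-a-4}$ and $\mathsf G=\{0,1/\Delta,\dots,1\}^D$. For $\theta\in\Bset$ and $v\in\mathsf G$, let $\theta_v=(1-\delta)\theta+\delta v$. Then $\theta_v\in\Bset$ and $|F(\theta_v)-F(\theta)|\le\varepsilon$. The top-degree coefficients of the polynomial $v\mapsto q(\theta_v)$ are those of $q$, multiplied by $\delta^{\deg q}$. By Lagrange interpolation on $\mathsf G$, there is thus a moderate integer $M$ such that
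\begin{equation}\label{eq:shift}
\max_{v\in\mathsf G}|q(\theta_v)|\ge2^{1-M}\qquad\text{for all }\theta\in\Bset\,.
\end{equation}
Increase $M$, keeping it moderate, until $4^{-M}|\mathsf G|\,|\Sigma|\,(n^2+\max_i\sup_\Bset|p_i|)\le\varepsilon$.

Following \cite{newman}, put
\[
N(z)=\prod_{i=0}^M(z+2^{-i})^{2M}\,,\qquad w_\sigma=\prod_{s=1}^SN(\sigma_sq_s)\,.
\]
For $z\in[2^{-M},1]$, we have $0\le N(-z)\le9^{-M}N(z)$, since $z/2^{-i}\in[1/2,1]$ for some $i$. At a point of $\Bset$ where $|q|\ge2^{-M}$, all the $|q_s|$ are at least $2^{-M}$. At such a point, the weight $w_\sigma$ of the true sign vector is therefore at least $9^M$ times any other. There is also a moderate integer $M'$ such that this weight is at least $2^{-M'}$, and such that all the weights are at most $2^{M'}$ on $\Bset$. Define
\[
\omega_{v,\sigma}(\theta)=q(\theta_v)^{2(M+M')}w_\sigma(\theta_v)\,,\qquad
R=\sum_{v,\sigma}\omega_{v,\sigma}\,,\qquad
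P(\theta)=\sum_{v,\sigma}\omega_{v,\sigma}(\theta)\,p_\sigma(\theta_v)\,.
\]

Fix $\theta$. Call $(v,\sigma)$ good if $|q(\theta_v)|\ge2^{-M}$ and $\sigma$ is the sign vector at $\theta_v$. A good pair satisfies $|p_\sigma(\theta_v)-F(\theta)|\le(3J+1)\varepsilon$. Any other pair satisfies $\omega_{v,\sigma}\le4^{-M}R$. If $|q(\theta_v)|\ge2^{-M}$, this follows by comparison with the good pair having the same $v$. If not, it follows by comparison with the good pair attaining the maximum in \eqref{eq:shift}. Hence $|P/R-F|\le(3J+2)\varepsilon$.

Finally, $P$ and $R$ have moderate size, and \eqref{eq:shift} bounds $R$ from below by $2^{-M''}$ with $M''$ moderate. Multiplying $P$ and $R$ by $2^{M''}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abe} N.~Abe and M.~K. Warmuth. On the computational complexity of approximating distributions by probabilistic automata. \emph{Machine Learning}, 9:205--260, 1992.

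\bibitem{atar} R.~Atar and O.~Zeitouni. Exponential stability for nonlinear filtering. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 33:697--725, 1997.

\bibitem{bpr} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{baum} L.~E. Baum, T.~Petrie, G.~Soules, and N.~Weiss. A maximization technique occurring in the statistical analysis of probabilistic functions of Markov chains. \emph{Ann. Math. Statist.}, 41:164--171, 1970.

\bibitem{bentley} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. \emph{J. Algorithms}, 1:301--358, 1980.

\bibitem{blackwell} D.~Blackwell. Finite non-homogeneous chains. \emph{Ann. of Math.}, 46:594--599, 1945.

\bibitem{budhiraja} A.~Budhiraja and D.~Ocone. Exponential stability of discrete-time filters for bounded observation noise. \emph{Systems Control Lett.}, 30:185--193, 1997.

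\bibitem{cappe} O.~Capp\'e. Online EM algorithm for hidden Markov models. \emph{J. Comput. Graph. Statist.}, 20:728--749, 2011.

\bibitem{collins} G.~E. Collins. Quantifier elimination for real closed fields by cylindrical algebraic decomposition. In \emph{Lecture Notes in Comput. Sci.} 33, pages 134--183. Springer, 1975.

\bibitem{dfmp} R.~Douc, G.~Fort, E.~Moulines, and P.~Priouret. Forgetting the initial distribution for hidden Markov models. \emph{Stochastic Process. Appl.}, 119:1235--1256, 2009. arXiv:math/0703836.

\bibitem{doucmoulines} R.~Douc and E.~Moulines. Asymptotic properties of the maximum likelihood estimation in misspecified hidden Markov models. \emph{Ann. Statist.}, 40:2697--2732, 2012.

\bibitem{gassiatkeribin} E.~Gassiat and C.~Keribin. The likelihood ratio test for the number of components in a mixture with Markov regime. \emph{ESAIM Probab. Stat.}, 4:25--52, 2000.

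\bibitem{gassiatvanhandel} E.~Gassiat and R.~van Handel. Consistent order estimation and minimal penalties. \emph{IEEE Trans. Inform. Theory}, 59:1115--1128, 2013.

\bibitem{goldberg} P.~W. Goldberg and M.~R. Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning}, 18:131--148, 1995.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{hanmarcus} G.~Han and B.~Marcus. Analyticity of entropy rate of hidden Markov chains. \emph{IEEE Trans. Inform. Theory}, 52:5251--5266, 2006.

\bibitem{hkz} D.~Hsu, S.~M. Kakade, and T.~Zhang. A spectral algorithm for learning hidden Markov models. \emph{J. Comput. System Sci.}, 78:1460--1480, 2012.

\bibitem{huggins} J.~H. Huggins, R.~P. Adams, and T.~Broderick. PASS-GLM: polynomial approximate sufficient statistics for scalable Bayesian GLM inference. In \emph{Advances in Neural Information Processing Systems} 30, 2017.

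\bibitem{kaijser} T.~Kaijser. A limit theorem for partially observed Markov chains. \emph{Ann. Probab.}, 3:677--696, 1975.

\bibitem{kantas} N.~Kantas, A.~Doucet, S.~S. Singh, J.~Maciejowski, and N.~Chopin. On particle methods for parameter estimation in state-space models. \emph{Statist. Sci.}, 30:328--351, 2015.

\bibitem{kleptsyna} M.~L. Kleptsyna and A.~Yu. Veretennikov. On discrete time ergodic filters with wrong initial data. \emph{Probab. Theory Related Fields}, 141:411--444, 2008.

\bibitem{lecorff} S.~Le Corff and G.~Fort. Online expectation maximization based algorithms for inference in hidden Markov models. \emph{Electron. J. Stat.}, 7:763--792, 2013.

\bibitem{legland1997} F.~Le Gland and L.~Mevel. Recursive estimation in hidden Markov models. In \emph{Proc. 36th IEEE Conference on Decision and Control}, 1997.

\bibitem{legland2000} F.~Le Gland and L.~Mevel. Exponential forgetting and geometric ergodicity in hidden Markov models. \emph{Math. Control Signals Systems}, 13:63--93, 2000.

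\bibitem{newman} D.~J. Newman. Rational approximation to $|x|$. \emph{Michigan Math. J.}, 11:11--14, 1964.

\bibitem{ruelle} D.~Ruelle. Analyticity properties of the characteristic exponents of random matrix products. \emph{Adv. Math.}, 32:68--80, 1979.

\bibitem{sonin} I.~M. Sonin. The decomposition-separation theorem for finite nonhomogeneous Markov chains and related problems. In \emph{Markov Processes and Related Topics}, IMS Collections 4, pages 1--15, 2008.

\bibitem{tadic} V.~B. Tadi\'c. Analyticity, convergence, and convergence rate of recursive maximum-likelihood estimation in hidden Markov models. \emph{IEEE Trans. Inform. Theory}, 56:6406--6432, 2010.

\bibitem{vanhandel} R.~van Handel. The stability of conditional Markov processes and Markov chains in random environments. \emph{Ann. Probab.}, 37:1876--1925, 2009.

\bibitem{warren} H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133:167--178, 1968.

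\bibitem{ybw} F.~Yang, S.~Balakrishnan, and M.~J. Wainwright. Statistical and computational guarantees for the Baum--Welch algorithm. \emph{J. Mach. Learn. Res.}, 18(125):1--53, 2017.

\end{thebibliography}
\end{document}
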